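# The optimal error of multinomial logistic classification with an arbitrary number of classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the smallest misclassification error that any method can attain in multinomial logistic regression with Gaussian features and Gaussian coefficients, when the sample size $n$ is comparable to the number $dL$ of parameters. The error is determined by the unique root of one scalar equation. The result is nonasymptotic and holds for every number of classes $L$ from two up to the exponential of a small power of $d$. In particular, it covers $L\gg d$, whereas earlier exact formulas required $L$ to be fixed. As $L\to\infty$, the optimal error converges to a limit described by a Poisson process.

For sparse models with $d_0$ relevant features and many classes, we show that there is a sharp threshold at $n=d_0\ln d/\ln L$. Below it, the error of every classifier tends to one. Above it, a polynomial-time classifier is asymptotically as accurate as the best classifier that knows the relevant features.

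## 1 Introduction

Many classification problems have as many classes as features, or far more. The standard tool for them is multinomial logistic regression, which fits a $d\times L$ matrix of coefficients to $n$ labelled observations. A basic question is how accurately one can classify for given $n$, $d$ and $L$.

One line of work studies the order of the worst-case excess risk. For models with $d_0$ relevant features, Abramovich, Grinshtein and Levy (2021) obtained bounds of order $\sqrt{(d_0(L-1)+d_0\ln(de/d_0))/n}$. They distinguished a regime of few classes, dominated by feature selection, from a regime of many classes, dominated by estimation. Levy and Abramovich (2023) treated other types of sparsity. When $n$ is comparable to the number of parameters, such bounds are of constant order and do not say whether the attainable error is small or close to one.

A second line of work computes exact limits for Gaussian features. Barbier *et al.* (2019) found the optimal error of binary generalized linear models. Aubin *et al.* (2018) treated a fixed number of linear indices, and Cornacchia *et al.* (2023) studied classification with a fixed number of classes. For penalized likelihood estimators see Loureiro *et al.* (2021) and Asgari, Montanari and Saeed (2025). All these results keep $L$ fixed. Thrampoulidis, Oymak and Soltanolkotabi (2020), who also worked with fixed $L$, asked for the best accuracy of any algorithm and for how it changes when the number of classes is large.

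Exact results with growing rank are known in other models. Examples are matrix factorization of sublinear rank (Barbier, Ko and Rahman, 2024) and matrix sensing (Xu *et al.*, 2025). With many classes, sharp thresholds are known for minimum-norm interpolation in a spiked model (Wu and Sahai, 2023) and for storage in associative memories (Barnfield *et al.*, 2026). To our knowledge, the optimal error in multinomial logistic regression was unknown for growing $L$.

In this paper we determine it for all $L$ up to $\exp(d^{c})$, for a small constant $c>0$. The difficulty is that exact analyses rest on the concentration of an $L\times L$ matrix of inner products between coefficient vectors. For $L>d$ this matrix has rank at most $d$, while its mean has rank $L-1$, so it cannot concentrate in operator norm.

We show that a much weaker property suffices: concentration of the sums of its entries along permutations. The reason is that the derivatives of the multinomial log-likelihood are bounded in $l_1$ and the classes are nearly balanced. There are only $e^{O(L\ln L)}$ such sums, so they can be controlled simultaneously.

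The other ingredients are classical. We use the cavity method (Talagrand, 2011), log-concavity as a source of concentration (Barbier, Panchenko and Sáenz, 2022), and Gaussian comparison through $l_1$ bounds on second derivatives (Chatterjee, 2005).

Section 2 introduces the model and the classifier. Section 3 gives the exact error, and Section 4 its limit for many classes. Section 5 deals with feature selection. The proofs are in the Appendix.

## 2 The model and the classifier

### 2.1 Multinomial logistic regression

For $s\in\mathbb R^L$ let $p_l(s)=e^{s_l}/\sum_k e^{s_k}$ and $p=(p_1,\dots,p_L)^T$. Let $B\in\mathbb R^{d\times L}$ have columns $\beta_1,\dots,\beta_L$, and let
$$
P(Y=l\mid X=x,B)=p_l(\gamma B^Tx),\qquad l=1,\dots,L, \tag{1}
$$
where $\gamma>0$ is a known signal strength.

**Assumption (A).** *$X\sim N(0,I_d)$. The entries of $B$ are i.i.d. $N(0,1/d)$ and independent of $X$.*

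The sample $\mathcal D$ consists of $n$ pairs $(X_i,Y_i)$ that are independent given $B$. The error of a classifier $\hat\eta$ built from $\mathcal D$ is $P(Y\ne\hat\eta(X))$, where the probability is over $B$, $\mathcal D$ and a new pair $(X,Y)$.

Let $R_n$ be the infimum of this error over all classifiers. Let $R^*$ be the error of the oracle $\eta^*(x)=\arg\max_l\beta_l^Tx$. The optimal excess risk $R_n-R^*$ is an average over $B$, and hence also a lower bound for the minimax excess risk.

### 2.2 The posterior classifier

The infimum $R_n$ is attained by
$$
\hat\eta(x)=\arg\max_l E\big(p_l(\gamma B^Tx)\mid\mathcal D\big). \tag{2}
$$
The negative log-posterior density has Hessian between $dI$ and $(d+\gamma^2\sum_i|X_i|^2)I$. One can therefore sample from the posterior, to small total variation error, in polynomial time (Dwivedi *et al.*, 2019). Averaging $O(\epsilon^{-2}\ln L)$ draws gives a polynomial-time classifier with error at most $R_n+\epsilon$.

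## 3 Exact misclassification error

The answer is expressed through a model with no features and no training sample. Let $V,W$ be independent $N(0,I_L)$ vectors. For $q\in[0,1]$ put
$$
\xi=\sqrt q\,V+\sqrt{1-q}\,W,\qquad P(Y=l\mid V,W)=p_l(\gamma\xi). \tag{3}
$$
Here $V$ represents the part of the class scores that has been learned and $W$ the part that has not. Define
$$
g(q)=E\,\big|E(W\mid V,Y)\big|^2,\qquad e(q)=P\big(Y\ne\arg\max_lV_l\big),\qquad H(q)=H(Y\mid V),
$$
where $|\cdot|$ is the Euclidean (or Frobenius) norm and $H(\cdot\mid\cdot)$ is conditional entropy. With $\alpha=n/(d(L-1))$, consider the equation
$$
q=\alpha\,g(q). \tag{4}
$$

**Theorem 1.** *Consider model (1) under Assumption (A), with any $L\ge2$. Equation (4) has a unique root $q^*\in[0,1)$. Let $K=2+\gamma+\alpha+\ln L$ and suppose that $d\ge K^{48}$. Then each of*
$$
|R_n-e(q^*)|,\qquad |R^*-e(1)|,\qquad |H(Y\mid X,\mathcal D)-H(q^*)|,\qquad \Big|\frac{E|E(B\mid\mathcal D)|^2}{L-1}-q^*\Big|
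$$
*is at most $CK^6d^{-1/8}$, where $C$ is an absolute constant.*

Thus the optimal excess risk is $e(q^*)-e(1)$, up to a vanishing term. The theorem also gives the optimal logarithmic loss, $H(q^*)$, and the optimal mean squared error for $B$ with its rows centred, $(L-1)(1-q^*)$.

The number of classes enters the error bound only through $\ln L$. Both $\gamma$ and $\alpha$ may grow as small powers of $d$. We have not optimized the exponents. For fixed $L$, (4) is the replica-symmetric equation of the works cited above, reduced to a scalar by symmetry. The new content is that it remains valid uniformly in $L$.

## 4 Large number of classes

Let $L\to\infty$ and put $\ell=\sqrt{2\ln L}$, the typical size of the largest of $L$ standard normal scores. If $\gamma$ stays bounded, even the oracle errs with probability tending to one. We consider $\gamma/\ell\to c>1$, where the largest class probabilities are of constant order.

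Let $t_1>t_2>\cdots$ be the points of a Poisson process with intensity $e^{-t}dt$, and let $W_1,W_2,\dots$ be independent $N(0,1)$ variables. For $\sigma\ge0$, draw $Y\in\{1,2,\dots\}$ with
$$
P(Y=j\mid t,W)\propto\exp\{c(t_j+\sigma W_j)\}.
$$
Such weights arise in the random energy model (Ruelle, 1987). Define
$$
g_c(\sigma)=E\sum_j\big(E(W_j\mid t,Y)\big)^2,\qquad e_c(\sigma)=P(Y\ne1).
$$

**Theorem 2.** *Under Assumption (A), let $L\to\infty$ with $\ln L=d^{o(1)}$, $\gamma/\ell\to c\in(1,\infty)$ and $n/(dL)\to\alpha\in(0,\infty)$. The equation $\alpha g_c(\sigma)=1$ has a unique root $\sigma_\alpha$. It satisfies $1/(2c^2\alpha)\le\sigma_\alpha^2\le1/\alpha$, and*
$$
R_n\to e_c(\sigma_\alpha),\qquad R^*\to e_c(0).
$$
*Moreover, $e_c(0)<e_c(\sigma_\alpha)<1$. The limit $e_c(\sigma_\alpha)$ tends to $1$ as $\alpha\to0$ and to $e_c(0)$ as $\alpha\to\infty$.*

The limiting learning curve is the same whether $L$ is much smaller than $d$, proportional to it, or much larger. A positive fraction of new observations is classified correctly even when the parameters outnumber the sample by any fixed factor. The excess risk vanishes only when $n/(dL)\to\infty$.

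## 5 Feature selection

We now turn to the row-sparse model of Abramovich, Grinshtein and Levy (2021).

**Assumption (B).** *$X\sim N(0,I_d)$ is independent of $B$. The set $S$ of nonzero rows of $B$ is uniform among the subsets of $\{1,\dots,d\}$ of known size $d_0$. The entries in these rows are i.i.d. $N(0,1/d_0)$.*

Define $R_n$ and $R^*$ as before. Let $n_l$ be the number of observations in class $l$, and put
$$
T_j=\sum_{l:\,n_l>0}\frac1{n_l}\Big(\sum_{i:\,Y_i=l}X_{ij}\Big)^2,\qquad j=1,\dots,d.
$$
Let $\hat S$ consist of the $d_0$ features with the largest $T_j$, and let $\hat\eta_{\hat S}$ be the classifier (2) applied to these features. Abramovich and Pensky (2019) used statistics of this type for normal mixtures, and observed that having many classes can help feature selection.

**Theorem 3.** *Consider model (1) under Assumption (B). Let $L\to\infty$ with $\ln L=d_0^{o(1)}$, $\ln d_0=o(\sqrt L)$, $\gamma/\ell\to c\in(1,\infty)$ and $n/(d_0L)\to\alpha\in(0,\infty]$. Put $\sigma_\infty=0$ and*
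$$
n^*=\frac{d_0\ln d}{\ln L}.
$$

1. *If $\liminf n/n^*>1$, then $P(\hat S=S)\to1$. Both $R_n$ and the error of $\hat\eta_{\hat S}$ tend to $e_c(\sigma_\alpha)$.*
2. *If $\limsup n/n^*<1$, then $R_n\to1$.*

There is no upper restriction on $d$. The theorem gives two regimes.

*1. Moderate number of classes: $L\ln L\ll\ln d$.* Here $n^*\gg d_0L$. As $n$ crosses $n^*$, the optimal error drops from one to that of the oracle. This is an all-or-nothing transition of the kind found in sparse linear regression by Reeves, Xu and Zadik (2019). Here it is attained in polynomial time, with the exact constant.

*2. Very large number of classes: $L\ln L\gg\ln d$.* Here $n^*\ll d_0L$. For $n\asymp d_0L$, feature selection has no asymptotic cost, and the error follows the curve of Theorem 2 with $d_0$ in place of $d$.

In the worst-case bounds quoted in Section 1, the regimes meet at $L\asymp\ln(d/d_0)$. In the present model they meet at $L\ln L\asymp\ln d$, because each label carries about $\ln L$ nats of information.

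All three theorems concern isotropic Gaussian features and errors averaged over $B$. They do not give worst-case upper bounds over designs or coefficients.

## Appendix

Throughout, $C$ denotes absolute constants that may change from line to line. For a matrix, $|A|_\infty$ is its largest absolute entry and $|A|_{2,\infty}$ is its largest column norm. We write $e_l$ for the coordinate vectors and $\Pi=I_L-\mathbf 1\mathbf 1^T/L$.

### Preliminaries

**(F1)** Call a law $\kappa$-log-concave if it has density proportional to $e^{-U}$ on a convex set, with $\nabla^2U\succeq\kappa I$. Such a law satisfies $\operatorname{Var}f\le E|\nabla f|^2/\kappa$. Each centred linear functional $v^Tx$ is sub-Gaussian with variance parameter $|v|^2/\kappa$ (Brascamp and Lieb, 1976; Ledoux, 2001).

If the law is tilted by $e^h$, with $h$ concave and $b$-Lipschitz, its mean moves by at most $b/\kappa$. Indeed, along the tilts $e^{th}$ the derivative of $Ev^Tx$ is $\operatorname{Cov}(v^Tx,h)$, which is at most $|v|b/\kappa$ in absolute value.

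**(F2)** If $\xi_t\sim N(0,(1-t)\Gamma_0+t\Gamma_1)$, then $\frac d{dt}Ef(\xi_t)=\frac12E\operatorname{tr}\{(\Gamma_1-\Gamma_0)\nabla^2f(\xi_t)\}$.

**(F3)** Let $a$ denote either a label $y$ or a pair of labels $(y,k)$. Put
$$
h_y=p_y,\quad h_{(y,k)}=p_yp_k,\qquad u_y=e_y+p,\quad u_{(y,k)}=u_y+u_k .
$$
Each $h_a$ is log-concave, with $|\nabla\ln h_a|\le3$. Direct differentiation gives
$$
|\partial_lh_a|\le h_au_{a,l},\qquad \sum_lu_{a,l}\le4,\qquad \sum_{l,k}|\partial_l\partial_kh_a|\le Ch_a .
$$
Summing over all labels, or over all pairs, we have $\sum_ah_a=1$ and $\sum_ah_au_{a,l}\le4p_l$.

By (F2) and (F3), for $\xi\sim N(0,\Gamma)$,
$$
\Big|\ln\frac{E_\Gamma h_a(\gamma\xi)}{E_Ih_a(\gamma\xi)}\Big|\le C\gamma^2|\Gamma-I|_\infty. \tag{5}
$$
In particular, $E_\Gamma p_l(\gamma\xi)\le C/L$ whenever $|\Gamma-I|_\infty\le K^{-2}$.

Put $\delta(B)=|B^TB-I|_\infty$, and call $B$ *good* if $\delta(B)\le K^{-2}$. A good matrix has $|B|_{2,\infty}\le2$. Under the conditions of Theorem 1, Bernstein's inequality and a union bound give
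$$
E\delta(B)^2\le C\frac{\ln L}{d},\qquad P(B\text{ is not good})\le Cd^{-8},\qquad E|B|_{2,\infty}^8\le C. \tag{6}
$$

### Proof of Theorem 1

We first study model (3). Put
$$
\tau^2=\gamma^2(1-q),\qquad J(q)=E\big|E(e_Y-p(\gamma\xi)\mid V,Y)\big|^2,\qquad \kappa_L=E\xi_Y .
$$
The function $J$ is continuous, $0<J\le2$, and $\kappa_L$ does not depend on $q$.

**Lemma 1.** *We have $g(q)=\tau^2J(q)\ge(1-q)\kappa_L^2$. Both $g(q)$ and $(1+\tau^2)J(q)$ are nonincreasing in $q$.*

*Proof.* Integration by parts gives $E(W\mid V,Y)=\tau E(e_Y-p\mid V,Y)$, so $g=\tau^2J$. Also $g\ge(EW_Y)^2=(1-q)\kappa_L^2$, because $E(W\mid\xi)=\sqrt{1-q}\,\xi$.

Let $\Sigma=\operatorname{Cov}(W\mid V,Y)$, so that $g=E\operatorname{tr}(I-\Sigma)$. The negative conditional log-density of $W$ has Hessian between $I$ and $(1+\tau^2)I$. By (F1) and the Cramér–Rao inequality, $(1+\tau^2)^{-1}I\preceq\Sigma\preceq I$.

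Given $Y$, the vector $V$ is an observation of $\xi$ in Gaussian noise, with signal-to-noise ratio $s-1$, where $s=1/(1-q)$. Hence $f(s)=E\operatorname{tr}\operatorname{Cov}(\xi\mid V,Y)$ satisfies the standard identity $f'=-E\operatorname{tr}\{\operatorname{Cov}(\xi\mid V,Y)^2\}$ (Payaró and Palomar, 2009). Since $g=L-sf$,
$$
\frac{dg}{d\ln\tau^2}=E\operatorname{tr}\{\Sigma(I-\Sigma)\}\ge\frac g{1+\tau^2}.
$$
Thus $g$ and $g(1+\tau^2)/\tau^2$ are nondecreasing in $\tau$. ∎

Since $g(1)=0$, equation (4) has a unique root, and
$$
|q-q^*|\le|q-\alpha g(q)|\qquad\text{for all } q\in[0,1]. \tag{7}
$$

#### Concentration along permutations

Let $M=E(B\mid\mathcal D)$ and $q_n=E|M|^2/(L-1)$. The vector $B\mathbf 1$ is independent of $(B\Pi,\mathcal D)$, so $M\mathbf 1=0$ and $q_n\le1$. By symmetry between the classes, $EM^TM=EB^TM=q_n\Pi$.

Let $\mathcal P$ be the set of signed $L\times L$ permutation matrices, so that $\ln|\mathcal P|\le CKL$. Define the norm
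$$
\|A\|_\star=\frac1L\max_{P\in\mathcal P}\operatorname{tr}(P^TA)\le|A|_\infty .
$$
By Birkhoff's theorem, if $w$ is a nonnegative matrix with row and column sums at most $b/L$, then
$$
\sum_{l,k}w_{lk}|A_{lk}|\le b\|A\|_\star. \tag{8}
$$
Put $\Delta=K^3d^{-1/4}$, which is at most $1$.

**Lemma 2.** $E\|M^TM-q_n\Pi\|_\star\le C\Delta$.

*Proof.* *Step 1: reduction.* The posterior is $d$-log-concave. By (F1) and (6), $E|B^TM-M^TM|_\infty\le C\sqrt{\ln L/d}$.

Let $\mathcal B=\{\Theta:|\Theta|_{2,\infty}\le2\}$ and $M^\circ=E(B\mid\mathcal D,\,B\in\mathcal B)$. Then $M-M^\circ=E\{(B-M^\circ)1_{B\notin\mathcal B}\mid\mathcal D\}$, so $E|B^T(M-M^\circ)|_\infty\le C/d$ by (6).

Let tildes denote an independent copy of the whole experiment. By Jensen's inequality it suffices to bound $E\|B^TM^\circ-\tilde B^T\tilde M^\circ\|_\star$.

Let $\Omega$ be the event that the Gram matrix of the $2L$ columns of $B$ and $\tilde B$ is entrywise within $K^{-2}/2$ of the identity. As in (6), $P(\Omega^c)\le Cd^{-8}$. Since $|B^TM^\circ|_\infty\le2|B|_{2,\infty}$, the event $\Omega^c$ contributes at most $C/d$.

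*Step 2: a log-partition function.* Let $\varphi$ be the prior law. For $P\in\mathcal P$ and $\lambda\in[0,1]$ put
$$
\Phi_P(\lambda)=\ln\int_{\mathcal B}\exp\{\lambda d\operatorname{tr}(P^TB^T\Theta)\}\prod_{i=1}^np_{Y_i}(\gamma\Theta^TX_i)\,\varphi(d\Theta).
$$
Then $\Phi_P'(0)=d\operatorname{tr}(P^TB^TM^\circ)$, and $0\le\Phi_P''\le d|B|^2$ by (F1). Therefore
$$
\Big|\frac{\Phi_P(\lambda)-\Phi_P(0)}{\lambda dL}-\frac{\operatorname{tr}(P^TB^TM^\circ)}{L}\Big|\le\frac{\lambda|B|^2}{2L}. \tag{9}
$$
In the next two steps $\lambda$ is fixed, and $f_P(B)=E(\Phi_P\mid B)$.

*Step 3: fluctuations due to the sample.* Let $\Phi_P^{-i}$ be defined without the $i$-th observation. Let $\langle\cdot\rangle_{-i}$ denote the average under the corresponding normalized measure on $\mathcal B$. By Jensen's inequality,
$$
0\le\Phi_P^{-i}-\Phi_P=-\ln\langle p_{Y_i}(\gamma\Theta^TX_i)\rangle_{-i}\le\ln L+2\gamma\langle|\Theta^TX_i|_\infty\rangle_{-i}.
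$$
Given $B$ and the other observations, $X_i$ is standard normal and the measure is fixed. Another application of Jensen's inequality shows that the right-hand side has conditional sub-exponential norm at most $CK^2$.

Given $B$, the $i$-th Doob martingale increment of $\Phi_P$ equals that of $\Phi_P-\Phi_P^{-i}$. It therefore also has conditional sub-exponential norm at most $CK^2$. Bernstein's inequality for martingales and the bound $n\le KdL$ give
$$
E\max_P|\Phi_P-f_P(B)|\le CK^2\big(\sqrt{n\ln|\mathcal P|}+\ln|\mathcal P|\big)\le CK^3L\sqrt d. \tag{10}
$$

*Step 4: fluctuations due to $B$.* Let $B$ be good, and let $N$ be a $d\times L$ matrix with columns $\nu_l$ and $|N|=1$. Put $U_1=e_{Y_1}-p(\gamma B^TX_1)$.

The function $f_P$ depends on $B$ explicitly and through the law of the labels. The explicit dependence contributes at most $2d\sqrt L$ to its derivative in the direction $N$. Since $E(U_1\mid X_1,B)=0$, the labels contribute
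$$
n\gamma\,E\{(\Phi_P-\Phi_P^{-1})\,U_1^TN^TX_1\mid B\}.
$$

The law of $X$ given $B$ and $Y=l$ is a tilt of $N(0,I_d)$ by a concave $4\gamma$-Lipschitz function. By (F1), its mean has norm at most $4\gamma$ and its covariance is at most $I$. Together with (5), this gives
$$
E\{(U_1^TN^TX_1)^2\mid B\}\le\sum_lE\{p_l(\gamma B^TX)(\nu_l^TX)^2\mid B\}\le CK^2/L .
$$
By the Cauchy–Schwarz inequality and Step 3, $|\nabla f_P(B)|\le CK^5d\sqrt L$ for every good $B$.

We now use the rotation argument of Pisier (1986). Let $B_t=B\sin t+\tilde B\cos t$. On $\Omega$ every $B_t$ is good, so
$$
1_\Omega\,|f_P(B)-f_P(\tilde B)|\le\int_0^{\pi/2}1_{\{B_t\text{ good}\}}\,\big|\operatorname{tr}\{\nabla f_P(B_t)^T\dot B_t\}\big|\,dt .
$$
The matrix $\dot B_t$ is independent of $B_t$ and has i.i.d. $N(0,1/d)$ entries. The Gaussian maximal inequality yields
$$
E\,1_\Omega\max_P|f_P(B)-f_P(\tilde B)|\le CK^5d\sqrt L\,\sqrt{\ln|\mathcal P|/d}\le CK^6L\sqrt d. \tag{11}
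$$

Apply (10) and (11) at $0$ and at $\lambda$, and use (9). This gives
$$
E\,1_\Omega\|B^TM^\circ-\tilde B^T\tilde M^\circ\|_\star\le\lambda+\frac{CK^6}{\lambda\sqrt d}.
$$
Take $\lambda=\Delta$. ∎

#### Adding one observation

Write $q=q_n$ and fix $t\in[0,1]$. Let $X\sim N(0,I_d)$ and $G\sim N(0,q\Pi)$ be independent of each other and of $\mathcal D$. Let $\langle\cdot\rangle$ denote the average over a posterior draw $\Theta$ and an independent $Z\sim N(0,I-q\Pi)$. Put
$$
s=\gamma\big(\sqrt t\,\Theta^TX+\sqrt{1-t}\,(G+Z)\big),\qquad z_a=\langle h_a(s)\rangle .
$$
Let $\langle\cdot\rangle_a$ be this average tilted by $h_a(s)/z_a$, and let $M_a=\langle\Theta\rangle_a$. Let $\langle\cdot\rangle_{ab}$ be the product of $\langle\cdot\rangle_a$ and $\langle\cdot\rangle_b$, with primes marking the second copy.

Finally, put $r_a=\langle|\Theta|_{2,\infty}\rangle_a$ and $r=\langle|\Theta|_{2,\infty}\rangle=\sum_az_ar_a$. The quantity $r$ depends only on $\mathcal D$.

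**Lemma 3.**

*(i) We have $|M_a-M|\le3\gamma|X|/d$ and*
$$
\langle|\Theta^T\Theta'-M^TM|_\infty\rangle_{ab}\le C\Big(\sqrt{\tfrac{\ln L}d}+\tfrac{\gamma|X|}d\Big)(r_a+r_b+r).
$$

*(ii) Let $w$ be a random nonnegative matrix whose $l$-th row sum and $l$-th column sum are at most $A\langle p_l(s)\rangle$ for every $l$. Then*
$$
E\sum_{l,k}w_{lk}\,|(M^TM-q\Pi)_{lk}|\le CA\Delta .
$$

*Proof.* (i) Under $\langle\cdot\rangle_a$, the law of $\Theta$ is the posterior tilted by $E_Zh_a(s)$. By Prékopa's theorem and (F3), the logarithm of this factor is concave and $3\gamma|X|$-Lipschitz in $\Theta$. So the tilted law is $d$-log-concave, and (F1) bounds $|M_a-M|$. Now write
$$
\Theta^T\Theta'-M^TM=\Theta^T(\Theta'-M_b)+(\Theta-M_a)^TM_b+(M_a^TM_b-M^TM).
$$
Apply the sub-Gaussian maximal inequality to the first two terms, and the bound on the means to the third.

(ii) Given $\Theta$, the vector $s/\gamma$ is normal with covariance $t\Theta^T\Theta+(1-t)I$. By (5),
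$$
E(\langle p_l(s)\rangle\mid\mathcal D)\le C/L+b_l,\qquad\text{where}\quad \sum_lb_l=P(B\text{ is not good}\mid\mathcal D).
$$
Removing mass at most $2A\sum_lb_l$ from $E(w\mid\mathcal D)$ leaves a matrix with row and column sums at most $CA/L$. By (8) and Lemma 2, this matrix contributes at most $CA\Delta$. Since $|M^TM-q\Pi|_\infty\le1+r^2$, the removed mass contributes at most $CA/d$ by (6). ∎

Let $z(t)$ be the array $(z_a)$ indexed by pairs $a$. Let $z^q$ be the array $E(h_a(\gamma\xi)\mid V)$ in model (3). Since $p$ is invariant under shifts along $\mathbf 1$, the array $z(0)$ has the law of $z^{q_n}$.

Call a smooth function $F$ of positive arrays *$A$-regular* if, whenever $\sum_az_a=1$,
$$
\sum_az_a(\partial_aF)^2\le A^2,\qquad \max_a\sum_b|\partial_a\partial_bF|\,z_b\le A .
$$

**Lemma 4.** *If $F$ is $A$-regular, then*
$$
|EF(z(1))-EF(z^{q_n})|\le CAK^2\Delta,\qquad |EF(z^q)-EF(z^{q'})|\le CAK^2|q-q'| .
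$$

*Proof.* Gaussian integration by parts in $X$, $G$ and $Z$ gives, for $0<t<1$,
$$
\frac d{dt}EF(z(t))=\frac{\gamma^2}2E\Big[\sum_a\partial_aF\,\big\langle\operatorname{tr}\{(\Theta^T\Theta-I)\nabla^2h_a\}\big\rangle+\sum_{a,b}\partial_a\partial_bF\,\big\langle\nabla h_a(s)^T(\Theta^T\Theta'-q\Pi)\nabla h_b(s')\big\rangle\Big].
$$
The last bracket averages over two independent copies.

By (F3) and the Cauchy–Schwarz inequality, the first sum is at most $CA\langle\delta(\Theta)^2\rangle^{1/2}$ in absolute value. Unconditionally, $\Theta$ has the prior law. So by (6) the expectation of this bound is at most $CA\Delta$.

For the second sum put $\omega_{ab}=|\partial_a\partial_bF|z_az_b$. This array is symmetric, and $\sum_b\omega_{ab}\le Az_a$. By (F3), the absolute value of the second sum is at most
$$
16\sum_{a,b}\omega_{ab}\langle|\Theta^T\Theta'-M^TM|_\infty\rangle_{ab}+\sum_{l,k}w_{lk}|(M^TM-q\Pi)_{lk}|,
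$$
where $w=\sum_{a,b}\omega_{ab}\langle u_a\rangle_a\langle u_b\rangle_b^T$.

By Lemma 3(i), the first part has expectation at most $CAK/\sqrt d$. The $l$-th row and column sums of $w$ are at most $4A\sum_a\langle h_au_{a,l}\rangle\le16A\langle p_l\rangle$, so Lemma 3(ii) bounds the second part. This proves the first inequality.

In model (3), the same integration by parts gives
$$
\frac d{dq}EF(z^q)=\frac{\gamma^2}2E\sum_{a,b}\partial_a\partial_bF\;E(\nabla h_a\mid V)^TE(\nabla h_b\mid V).
$$
By (F3), this is at most $C\gamma^2A$ in absolute value. ∎

We apply Lemma 4 to three functions. Write $z_y=\sum_kz_{(y,k)}$ and $\bar U_y=\sum_k(z_{(y,k)}/z_y)(e_y-e_k)$. For $\rho\ge2$ let
$$
F_1=\sum_yz_y|\bar U_y|^2,\qquad F_2=-\sum_yz_y\ln z_y,\qquad F_3=\Big(\sum_yz_y^\rho\Big)^{1/\rho}.
$$

- $F_1$ is $C$-regular. Its first derivatives are at most $6$ in absolute value. Its second derivatives vanish unless the two pairs have the same first label $y$, and are then at most $16/z_y$.
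- $F_2$ is $CK$-regular. Indeed, $\sum_yz_y(1+\ln z_y)^2\le C\ln^2(eL)$, and the weighted sums of its second derivatives equal $1$.
- $F_3$ is $2\rho$-regular. Its first derivatives are $(z_y/F_3)^{\rho-1}\le1$, and the weighted sums of its second derivatives are at most $2(\rho-1)(z_y/F_3)^{\rho-1}$.

#### The equation for $q_n$

Let $M_+$ be the posterior mean based on $n+1$ observations. The gradient of the posterior density integrates to zero, so
$$
dM_+=\gamma\sum_{i=1}^{n+1}X_i\,E\big(e_{Y_i}-p(\gamma B^TX_i)\mid\text{all } n+1\text{ observations}\big)^T .
$$
Take the inner product with $M_+$ and then the expectation. The observations are exchangeable, so in the notation above, with $t=1$ and $U=e_y-p(s)$,
$$
d(L-1)q_{n+1}=(n+1)\gamma T,\qquad T=E\sum_yz_y\,X^TM_y\bar U_y. \tag{12}
$$
Here $\bar U_y=\langle U\rangle_y$, and $z_yM_y\bar U_y=\langle p_y\Theta\rangle\langle\nabla p_y\rangle/\langle p_y\rangle$. Integration by parts in $X$ gives one term for each of these three factors:
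$$
\frac T\gamma=E\sum_y\Big[z_y\langle U^T\Theta^T\Theta\rangle_y\bar U_y+\big\langle\operatorname{tr}(\nabla^2p_y\,\Theta^TM_y)\big\rangle-z_y\langle U^T\Theta^TM_y\rangle_y\bar U_y\Big].
$$

Replace $\Theta^T\Theta$ by $I$. By (6), this costs at most $C\Delta$.

Next replace $\Theta^TM_y$ by $M^TM$. By Jensen's inequality and Lemma 3(i) with $a=b=y$, this also costs at most $C\Delta$.

Finally replace $M^TM$ by $q\Pi$, using Lemma 3(ii). The weights are $\sum_y\langle|\nabla^2p_y|\rangle$, with absolute values taken entrywise, and $\sum_yz_y\langle u_y\rangle_y\langle u_y\rangle_y^T$. Since $\nabla^2p_y=p_y(UU^T-\operatorname{diag}p+pp^T)$, both have $l$-th row and column sums at most $C\langle p_l\rangle$.

After these replacements the middle term vanishes, because $\sum_y\nabla^2p_y=0$. Since $\Pi U=U$, Lemma 4 gives
$$
T/\gamma=(1-q_n)EF_1(z(1))+O(\Delta)=(1-q_n)J(q_n)+O(K^2\Delta).
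$$
By Lemma 3(i), $0\le(L-1)(q_{n+1}-q_n)=E|M_+-M|^2\le9\gamma^2/d$. Substituting into (12) gives $q_n=\alpha g(q_n)+O(K^5\Delta)$. By (7),
$$
|q_n-q^*|\le CK^8d^{-1/4}.
$$
This proves the last assertion of the theorem.

#### Conclusion of the proof

For every $A$-regular $F$, Lemma 4 now yields
$$
|EF(z(1))-EF(z^{q^*})|\le CAK^{10}d^{-1/4}. \tag{13}
$$
Taking $F=F_2$ proves the assertion on entropy, since $d\ge K^{48}$.

At $t=1$ we have $1-R_n=E\max_yz_y$. In model (3), the function $E(p_y\mid V)$ increases in $V_y$ and decreases in the other coordinates. By symmetry it is therefore largest at $y=\arg\max_lV_l$. Hence $1-e(q)=E\max_yz_y^q$.

Take $\rho=K^{-4}d^{1/8}$, which is at least $K^2$. Then $0\le F_3-\max_yz_y\le L^{1/\rho}-1\le CK/\rho$. So (13) gives $|R_n-e(q^*)|\le CK^6d^{-1/8}$.

For the oracle, $1-R^*=E\max_yp_y(\gamma B^TX)$. The function $f(s)=(\sum_yp_y(s)^\rho)^{1/\rho}$ satisfies $\sum_{l,k}|\partial_l\partial_kf|\le C\rho$. By (F2) and (6),
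$$
|R^*-e(1)|\le CK/\rho+C\rho K^2\sqrt{K/d}\le CK^6d^{-1/8}.\qquad∎
$$

### Proof of Theorem 2

Here $K=d^{o(1)}$, so by Theorem 1 it suffices to find the limits of $e(q^*)$ and $e(1)$.

*Convergence of model (3).* Let $q=1-\sigma_L^2/\ell^2$, where $\sigma_L\to\sigma\in[0,\infty)$. Let $\phi$ be the standard normal density, and define $v_L>0$ by $L\phi(v_L)=\ell$, so that $v_L/\ell\to1$. The points $\ell(V_l-v_L)$ have intensity
$$
\exp\{-tv_L/\ell-t^2/(2\ell^2)\}.
$$
This tends to $e^{-t}$ and is at most $e^{-tv_L/\ell}$. Hence the ordered points $t_{L1}>t_{L2}>\cdots$ converge in law to $t_1>t_2>\cdots$.

Label the classes by their ranks in $V$. Up to a common shift, the scores are $c_Lt_{Lj}+\tau W_j$, where $c_L=\gamma\sqrt q/\ell\to c$ and $\tau\to c\sigma$. Since $c>1$,
$$
E\sum_je^{c_Lt_{Lj}+\tau W_j}1_{\{t_{Lj}<-x\}}\le e^{\tau^2/2}\int_{-\infty}^{-x}e^{(c_L-v_L/\ell)t}\,dt\longrightarrow0\qquad(x\to\infty),
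$$
uniformly in large $L$.

On a Skorokhod space, the probability vector $p$ therefore converges in $l_1$, in mean, to that of the Poisson model. So does the array $z^q$. The function $F_1$ is Lipschitz in $l_1$, so
$$
J(q)\to J_c(\sigma),\qquad e(q)\to e_c(\sigma),
$$
where $J_c$ is the analogue of $J$ in the Poisson model. The functions $J_c>0$ and $e_c$ are continuous by dominated convergence. Integration by parts gives $g_c(\sigma)=c^2\sigma^2J_c(\sigma)$.

Taking $q=1$ shows that $R^*\to e_c(0)$ and that $\ell(\xi_Y-v_L)$ is tight. Since $|\xi_Y|\le\max_l|\xi_l|$, the variables $\xi_Y/\ell$ are uniformly integrable. Hence
$$
\xi_Y/\ell\to1\ \text{ in probability},\qquad\kappa_L/\ell\to1. \tag{14}
$$

*The root.* Passing to the limit in Lemma 1 shows that $\sigma^2\le g_c(\sigma)\le2c^2\sigma^2$ and that $(1+c^2\sigma^2)J_c(\sigma)$ is nondecreasing. Hence $g_c$ is strictly increasing. So $\sigma_\alpha$ exists, is unique, and satisfies the stated bounds.

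At $q=1-\sigma^2/\ell^2$, the difference of the two sides of (4) tends to $1-\alpha g_c(\sigma)$. This limit changes sign at $\sigma_\alpha$. By monotonicity, $\ell^2(1-q^*)\to\sigma_\alpha^2$, and therefore $e(q^*)\to e_c(\sigma_\alpha)$.

*The remaining assertions.* The law of $\xi$ does not depend on $q$. In the Poisson model we therefore have $E\max_jp_j=1-e_c(0)$ for every $\sigma$. For $\sigma>0$, the event $p_2>p_1$ has positive probability, so $0<Ep_1<E\max_jp_j$. This means that $e_c(0)<e_c(\sigma)<1$.

As $\alpha\to\infty$ we have $\sigma_\alpha\to0$. As $\alpha\to0$ we have $\sigma_\alpha\to\infty$. Keeping only the first $N$ terms in the denominator of $p_1$ shows that $\limsup_{\sigma\to\infty}Ep_1\le1/N$ for every $N$. ∎

### Proof of Theorem 3

Throughout, $\gamma^2\delta(B)\to0$ in probability, because $\delta(B)=O_P(\sqrt{\ln L/d_0})$.

**Part 1.** Put $u=n\ln L/d_0$. Then $L=o(u)$, and $\ln d\le(1-\epsilon)u$ for some $\epsilon>0$.

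*Irrelevant features.* For $j\notin S$, given the labels, $T_j$ is chi-squared with at most $L$ degrees of freedom. We use the bound $P(\chi_L^2>L+2\sqrt{Lx}+2x)\le e^{-x}$ (Laurent and Massart, 2000) with $x=\ln d+\ln\ln d$. With probability tending to one,
$$
\max_{j\notin S}T_j\le(2-2\epsilon+o(1))u. \tag{15}
$$

*Relevant features.* For $j\in S$, the Cauchy–Schwarz inequality gives
$$
T_j\ge\frac{\big(\sum_iX_{ij}B_{jY_i}\big)^2}{\sum_iB_{jY_i}^2}. \tag{16}
$$
With probability tending to one, the following hold uniformly in $j\in S$. The $j$-th row of $B$ has squared norm $(1+o(1))L/d_0$, both before and after centring. Its entries are bounded by $b=C\sqrt{\ln(d_0L)/d_0}$.

For independent standard normal scores, integration by parts gives $\kappa_L=\gamma L(L-1)Ep_1p_2$. By (5), uniformly in $l\ne k$,
$$
E(p_l\mid B)=\frac{1+o(1)}L,\qquad E(p_lp_k\mid B)=\frac{(1+o(1))\kappa_L}{\gamma L(L-1)} .
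$$
Integrating by parts in the $j$-th feature, we obtain
$$
E(X_{1j}B_{jY_1}\mid B)=\gamma\sum_{l<k}E(p_lp_k\mid B)(B_{jl}-B_{jk})^2=\frac{(1+o(1))\kappa_L}{d_0},
$$
and also $E(B_{jY_1}^2\mid B)=(1+o(1))/d_0$.

By Hoeffding's inequality, the two sample averages deviate from these means by at most $Cb\sqrt{\ln d_0/n}$ and $Cb^2\sqrt{\ln d_0/n}$, uniformly in $j\in S$, with probability tending to one. Both deviations are $o(1/d_0)$, since $n/(d_0L)$ is bounded away from zero and $\ln d_0=o(\sqrt L)$. By (16) and (14),
$$
\min_{j\in S}T_j\ge(1-o(1))\,n\kappa_L^2/d_0=(2-o(1))u .
$$
Together with (15), this proves that $P(\hat S=S)\to1$.

*The error.* On the event $\hat S=S$, the classifier $\hat\eta_{\hat S}$ is the optimal classifier for known $S$. The error of that classifier is a lower bound for $R_n$. For finite $\alpha$, it tends to $e_c(\sigma_\alpha)$ by Theorem 2 with $d_0$ features.

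For $\alpha=\infty$, this error is at least $R^*$ and is nonincreasing in the sample size. Its upper limit is therefore at most $e_c(\sigma_{\alpha'})$ for every finite $\alpha'$. Hence it tends to $e_c(0)$.

**Part 2.** In this case $\ln d$ is at least of order $L\ln L$, so $\ln d_0=o(\ln d)$. Hence $n\ln L\le(1-2\epsilon)d_0\ln(d/d_0)$ for some $\epsilon\in(0,1/2)$, and $d/d_0\to\infty$.

Let $B'$ be a posterior draw, with support $S'$ and columns $\beta_l'$. Let $Y$ and $Y'$ be conditionally independent labels of a new $X$ under $B$ and $B'$. Then
$$
1-R_n=E\max_yP(Y=y\mid X,\mathcal D)\le\Big(E\sum_yP(Y=y\mid X,\mathcal D)^2\Big)^{1/2}=P(Y=Y')^{1/2}.
$$
It remains to show that $P(Y=Y')\to0$.

*The supports differ.* The training features are independent of $S$. Given them, $S'$ is a randomized function of the training labels, which take at most $L^n$ values. Therefore
$$
P\big(|S\cap S'|\ge(1-\epsilon)d_0\big)\le L^n\max_{|S_0|=d_0}P\big(|S\cap S_0|\ge(1-\epsilon)d_0\big)\le L^n\,2^{d_0}(d_0/d)^{(1-\epsilon)d_0}\to0 .
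$$

*The columns differ.* Both $B$ and $B'$ have the prior law, so all their columns have norm $1+o(1)$ with probability tending to one. By Hoeffding's inequality, with probability tending to one, each $\beta_l$ has fewer than $\epsilon d_0/2$ entries in $S$ of absolute value at most $\epsilon/(4\sqrt{d_0})$.

On these events, the coordinates in $S\setminus S'$ carry at least $\epsilon^3/32$ of the squared norm of each $\beta_l$. Consequently, with probability tending to one,
$$
\max_l|\beta_l+\beta_l'|^2\le4-\epsilon^3/64 .
$$

*The labels differ.* Fix $\zeta\in(0,1)$. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$
f(\xi)=\sum_lp_l(\gamma\xi)\,\chi(\xi_l-(1-\zeta)\ell).
$$
Then $\sum_{l,k}|\partial_l\partial_kf|\le C(1+\gamma^2)$. By (F2) and (14), $Ef(B^TX)\to0$. So $\beta_Y^TX\ge(1-\zeta)\ell$ with probability tending to one, and the same holds for $B'$ and $Y'$.

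Since $X$ is independent of $(B,B')$, a union bound over the common label and the Gaussian tail bound give
$$
P(Y=Y')\le o(1)+L\exp\Big\{-\frac{2(1-\zeta)^2\ell^2}{4-\epsilon^3/64}\Big\}=o(1)+L^{\,1-4(1-\zeta)^2/(4-\epsilon^3/64)} .
$$
For small enough $\zeta$ the exponent is negative, which completes the proof. ∎

## References

Abramovich, F., Grinshtein, V. and Levy, T. (2021). Multiclass classification by sparse multinomial logistic regression. *IEEE Trans. Inf. Theory* **67**, 4637–4646.

Abramovich, F. and Pensky, M. (2019). Classification with many classes: challenges and pluses. *J. Multivariate Anal.* **174**, 104536.

Asgari, K., Montanari, A. and Saeed, B. (2025). Local minima of the empirical risk in high dimension: general theorems and convex examples. arXiv:2502.01953.

Aubin, B., Maillard, A., Barbier, J., Krzakala, F., Macris, N. and Zdeborová, L. (2018). The committee machine: computational to statistical gaps in learning a two-layers neural network. *NeurIPS* **31**.

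Barbier, J., Ko, J. and Rahman, A. (2024). A multiscale cavity method for sublinear-rank symmetric matrix factorization. arXiv:2403.07189.

Barbier, J., Krzakala, F., Macris, N., Miolane, L. and Zdeborová, L. (2019). Optimal errors and phase transitions in high-dimensional generalized linear models. *Proc. Natl. Acad. Sci.* **116**, 5451–5460.

Barbier, J., Panchenko, D. and Sáenz, M. (2022). Strong replica symmetry for high-dimensional disordered log-concave Gibbs measures. *Inf. Inference* **11**, 1079–1108.

Barnfield, N., Kim, J., Nichani, E., Lee, J.D. and Lu, Y.M. (2026). Sharp capacity thresholds in linear associative memory: from top-1 retrieval to tail-average learning. arXiv:2605.05189.

Brascamp, H.J. and Lieb, E.H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22**, 366–389.

Chatterjee, S. (2005). An error bound in the Sudakov–Fernique inequality. arXiv:math/0510424.

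Cornacchia, E., Mignacco, F., Veiga, R., Gerbelot, C., Loureiro, B. and Zdeborová, L. (2023). Learning curves for the multi-class teacher–student perceptron. *Mach. Learn.: Sci. Technol.* **4**, 015019.

Dwivedi, R., Chen, Y., Wainwright, M.J. and Yu, B. (2019). Log-concave sampling: Metropolis–Hastings algorithms are fast. *J. Mach. Learn. Res.* **20**(183), 1–42.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* **28**, 1302–1338.

Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. American Mathematical Society.

Levy, T. and Abramovich, F. (2023). Generalization error bounds for multiclass sparse linear classifiers. *J. Mach. Learn. Res.* **24**; arXiv:2204.06264.

Loureiro, B., Sicuro, G., Gerbelot, C., Pacco, A., Krzakala, F. and Zdeborová, L. (2021). Learning Gaussian mixtures with generalised linear models: precise asymptotics in high-dimensions. arXiv:2106.03791.

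Payaró, M. and Palomar, D.P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inf. Theory* **55**, 3613–3628.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206**, Springer, 167–241.

Reeves, G., Xu, J. and Zadik, I. (2019). The all-or-nothing phenomenon in sparse linear regression. *Proc. 32nd Conf. on Learning Theory*.

Ruelle, D. (1987). A mathematical reformulation of Derrida's REM and GREM. *Comm. Math. Phys.* **108**, 225–239.

Talagrand, M. (2011). *Mean Field Models for Spin Glasses, Volume I*. Springer.

Thrampoulidis, C., Oymak, S. and Soltanolkotabi, M. (2020). Theoretical insights into multiclass classification: a high-dimensional asymptotic view. arXiv:2011.07729.

Wu, D.X. and Sahai, A. (2023). Precise asymptotic generalization for multiclass classification with overparameterized linear models. *NeurIPS* **36**.

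Xu, Y., Maillard, A., Zdeborová, L. and Krzakala, F. (2025). Fundamental limits of matrix sensing: exact asymptotics, universality, and applications. *Proc. 38th Conf. on Learning Theory*.
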